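\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title[Lech's inequality on Coulomb branches]{Lech's inequality on Coulomb branches and determinantal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Lech's inequality holds, with the same constant as for a regular local ring, at every point of the Coulomb branch of a quiver gauge theory.
We deduce that spherical Schubert varieties in simply laced affine Grassmannians, and nilpotent orbit closures of type \(A\), have semistable singularities in the sense of Mumford.
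We obtain the same inequality for generic determinantal and Pfaffian varieties of every rank, for minuscule Schubert varieties, for symmetric products of smooth varieties and for unimodular hypertoric varieties.
\end{abstract}

\maketitle

\section{Introduction}

The multiplicity of an ideal is bounded by a multiple of its colength.
Lech~\cite{Lech} proved that, in a Noetherian local ring \((R,\mathfrak m)\) of dimension \(d\), every \(\mathfrak m\)-primary ideal satisfies
\[
e(I)\leq d!\,e(R)\,\ell(R/I).
\]
For a regular ring the constant is \(d!\), and it is optimal.
For a singular ring the factor \(e(R)\) can often be lowered.
The best possible factor is the \emph{Lech--Mumford constant}
\[
c_{\mathrm{LM}}(R)=\sup_I\frac{e(I)}{d!\,\ell(R/I)},
\]
and \(R\) is called \emph{Lech-stable} if \(c_{\mathrm{LM}}(R)=1\).

This constant arose in geometric invariant theory.
Mumford~\cite[\S3]{Mumford} called \(R\) \emph{semistable} if \(R[[t]]\) is Lech-stable, a condition implied by Lech stability of \(R\).
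He showed that the local rings of an asymptotically Chow semistable variety are semistable, and raised the problem of finding the semistable singularities.
For surfaces, he and Shah~\cite{Shah} produced lists of candidates.

A single ideal suffices to prove instability, whereas stability requires control of all ideals, and positive results have been harder to obtain.
The theory was recently developed by Ma and Smirnov~\cite{MS}, whose terminology we follow.
They proved that semistable singularities are log canonical under mild assumptions, and established stability in a number of cases.
Their examples in arbitrary dimension include simple normal crossings, which are semistable, and the determinantal rings defined by maximal minors, which are Lech-stable.

In this article, we settle the question for several of the main families of singularities in geometric representation theory and invariant theory.
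The first consists of the Coulomb branches of Braverman, Finkelberg and Nakajima~\cite{BFN}.

\begin{thm}[Lech stability of Coulomb branches]\label{main_Coulomb}
Let \(X\) be the Coulomb branch of a quiver gauge theory, with arbitrary quiver, dimension vector and framing.
Then the local ring of \(X\) at every closed point is Lech-stable.
\end{thm}

\begin{cor}\label{main_Gr}
The following complex varieties have Lech-stable, hence semistable, local rings at all closed points:
\begin{enumerate}
\item the spherical Schubert varieties \(\overline{\mathrm{Gr}}{}^\lambda\) in the affine Grassmannian of a simply laced simple group, and their transversal slices;
\item the nilpotent orbit closures in \(\mathfrak{sl}_n\), and their intersections with Slodowy slices.
\end{enumerate}
\end{cor}

Our second result removes the restriction to maximal minors.
It holds over an algebraically closed field of any characteristic, as does the third.

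\begin{thm}[Determinantal and Schubert singularities]\label{main_det}
The following varieties have Lech-stable local rings at all closed points:
\begin{enumerate}
\item the variety of \(m\times n\) matrices of rank at most \(p\), for \(1\leq p\leq\min(m,n)\);
\item the variety of alternating \(n\times n\) matrices of rank at most \(2p\), for \(2\leq 2p\leq n\);
\item the Schubert varieties of positive dimension in a minuscule flag variety, and the affine cones over them in the minimal embedding.
\end{enumerate}
\end{thm}

\begin{thm}\label{main_sym}
Symmetric products of smooth varieties of positive dimension, and unimodular affine hypertoric varieties, have Lech-stable local rings at all closed points.
\end{thm}

The three theorems follow from one estimate, Theorem~\ref{thm:estimate}.
In each case, possibly after a degeneration, the ring is filtered by the lattice points \(\lambda\) of a cone.
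The graded pieces are subrings \(S_\lambda\) of a fixed polynomial ring \(S\).
The colength of an ideal is then a sum over the lattice points, and its multiplicity is bounded by an integral over the cone.
The Minkowski inequality for multiplicities provides the convexity needed to compare the two on a periodic triangulation.
For a Coulomb branch, \(S_\lambda\) is the ring of invariants of the stabilizer \(W_\lambda\) of \(\lambda\) in the Weyl group, and passing from \(S_\lambda\) to \(S\) multiplies multiplicities by \(|W_\lambda|\).
This loss is compensated exactly, since only a fraction \(1/|W_\lambda|\) of the simplices at \(\lambda\) lie in the dominant chamber.

Two ingredients of this argument are classical.
The passage to initial ideals and lattice point counts goes back to Lech and Mumford.
The weights that a triangulation assigns to its vertices are those of Kapranov, Sturmfels and Zelevinsky~\cite{KSZ}.
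Comparisons between lattice sums and integrals of convex functions were used for Chow stability of toric varieties by Ono~\cite{Ono}, and bounds on the number of simplices at a vertex by Lee~\cite{Lee}.

We do not obtain a classification of semistable singularities, and two examples indicate the limits of the results.
The multiplicity of a Lech-stable ring of dimension \(d\) is at most \(d!\), and Example~\ref{exa:sharp} gives a normal toric singularity attaining this bound in each dimension.
On the other hand, Example~\ref{exa:fail} shows that symplectic singularities are not all semistable.

The article is organized as follows.
Section~\ref{sec:LM} collects the facts on multiplicities that we need.
Section~\ref{sec:alcoved} introduces the class of algebras to which the method applies, and Section~\ref{sec:estimate} proves the main estimate.
Theorems~\ref{main_Coulomb} and~\ref{main_sym} are proved in Section~\ref{sec:Coulomb}, and Theorem~\ref{main_det} in Section~\ref{sec:det}.
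Section~\ref{sec:examples} contains the examples.

\section{The Lech--Mumford constant}\label{sec:LM}

Throughout, \(\kk\) is an algebraically closed field.
We refer to~\cite{HS} for background on multiplicities.

\subsection{Definition}

It is convenient to work with affine algebras rather than local rings.
Let \(R\) be a finitely generated \(\kk\)-algebra of dimension \(d\geq1\), and let \(I\subset R\) be an ideal of finite colength \(\ell(R/I)=\dim_\kk R/I\).
We set
\[
\vol(I)=\lim_{k\to\infty}\frac{\ell(R/I^k)}{k^d}.
\]
Thus \(d!\vol(I)\) is the sum of the multiplicities of \(I\) at the points of its support where \(R\) has dimension \(d\).

\begin{defn}
We denote by \(c(R)\) the supremum of \(\vol(I)/\ell(R/I)\) over the proper ideals \(I\subset R\) of finite colength.
\end{defn}

Both \(\vol(I)\) and \(\ell(R/I)\) are sums of local contributions.
If \(R\) is a domain, \(c(R)\) is therefore the supremum of \(c_{\mathrm{LM}}(R_{\mathfrak m})\) over the maximal ideals \(\mathfrak m\).
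Powers of \(\mathfrak m\) show that \(c_{\mathrm{LM}}(R_{\mathfrak m})\geq1\), so the inequality \(c(R)\leq1\) means that all these local rings are Lech-stable.
By Lech's inequality, \(c(R)=1\) if \(R\) is a polynomial ring.
Note also that \(c_{\mathrm{LM}}\) only depends on the completion of a local ring.

We will use the following standard formula.
If \(S'\subset S\) is a finite extension of finitely generated domains, of degree \(n\) on fraction fields, and \(J\subset S'\) has finite colength, then
\begin{equation}\label{eq:extension}
\vol(JS)=n\vol(J).
\end{equation}
Indeed, \(S\) is a finite \(S'\)-module of rank \(n\).

\subsection{Degenerations}

For an ideal \(\mathfrak a\) in a polynomial ring \(\kk[X]\), let \(\ini(\mathfrak a)\) denote either its initial ideal for a monomial order, or the ideal generated by the forms of highest degree of its elements.

\begin{lem}\label{lem:degeneration}
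We have \(c(\kk[X]/\mathfrak a)\leq c(\kk[X]/\ini(\mathfrak a))\).
\end{lem}

\begin{proof}
The two algebras have the same dimension.
Let \(J\supset\mathfrak a\) be an ideal of finite colength.
Then \(\ini(J)\) contains \(\ini(\mathfrak a)\) and has the same colength as \(J\).
Moreover \(\ini(J^k+\mathfrak a)\supset\ini(J)^k+\ini(\mathfrak a)\), so
\[
\ell\bigl(\kk[X]/(J^k+\mathfrak a)\bigr)
\leq
\ell\bigl(\kk[X]/(\ini(J)^k+\ini(\mathfrak a))\bigr).
\]
Hence \(\vol(J/\mathfrak a)\leq\vol(\ini(J)/\ini(\mathfrak a))\).
\end{proof}

\subsection{Products of ideals}

The source of convexity in this article is the Minkowski inequality of Teissier and Rees--Sharp~\cite{Teissier,RS}, see also~\cite[\S17.7]{HS}.
For \(\mathfrak m\)-primary ideals in a Noetherian local ring of dimension \(s\geq1\), it reads
\begin{equation}\label{eq:Minkowski}
e(JJ')^{1/s}\leq e(J)^{1/s}+e(J')^{1/s}.
\end{equation}

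\begin{lem}\label{lem:products}
Let \(S\) be a finitely generated domain of dimension \(s\geq1\), and let \(J_0,\ldots,J_r\) be ideals of finite colength, possibly equal to \(S\).
There is a constant \(A\) such that, for all integers \(k_i\geq0\) with sum \(k\geq1\),
\[
\ell\bigl(S/J_0^{k_0}\cdots J_r^{k_r}\bigr)
\leq k^s\sum_{i=0}^r\frac{k_i}{k}\vol(J_i)+Ak^{s-1}.
\]
\end{lem}

\begin{proof}
It suffices to prove the estimate after localization at each of the finitely many maximal ideals containing some \(J_i\).
Let \(E\) be the set of indices for which the localized ideal \(J_i\) is proper.
By~\cite[\S17.4]{HS}, there is an integer \(a\geq1\) such that the colength of \(\prod_{i\in E}J_i^{l_i}\) is a polynomial of degree \(s\) in the \(l_i\), provided all \(l_i\geq a\).
Its homogeneous part of degree \(s\) is \(\vol(\prod_{i\in E}J_i^{l_i})\).

Take \(l_i=k_i+a\), which can only increase the colength.
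By~\eqref{eq:Minkowski}, the colength in the statement is at most
\[
\Bigl(\sum_{i\in E}(k_i+a)\vol(J_i)^{1/s}\Bigr)^s+O(k^{s-1})
=
k^s\Bigl(\sum_{i=0}^r\frac{k_i}{k}\vol(J_i)^{1/s}\Bigr)^s+O(k^{s-1}).
\]
We conclude by convexity of \(x\mapsto x^s\).
\end{proof}

\section{Alcoved algebras}\label{sec:alcoved}

\subsection{Periodic triangulations}

Let \(M\simeq\mathbb Z^r\) be a lattice, equipped with a lexicographic order.
We normalize the Lebesgue measure on \(M_{\mathbb R}\) by \(M\).

\begin{defn}
A \emph{periodic unimodular triangulation} is a triangulation \(\mathcal T\) of \(M_{\mathbb R}\), invariant under translation by \(M\), such that the vertices of each maximal simplex form an affine basis of \(M\).
\end{defn}

For \(\lambda\in M\), let \(\beta_\lambda\) be the function which is affine on each simplex of \(\mathcal T\), equal to \(1\) at \(\lambda\), and equal to \(0\) at the other lattice points.
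These functions are translates of one another and their sum is \(1\), so \(\int\beta_\lambda=1\).
If \(C\) is a union of maximal simplices, we define the \emph{weight} of \(\lambda\) in \(C\) by
\[
\omega_C(\lambda)=\int_C\beta_\lambda\in[0,1].
\]

\begin{exa}[The alcove triangulation]\label{exa:alcove}
The hyperplanes \(x_p\in\mathbb Z\) and \(x_p-x_q\in\mathbb Z\) cut \(\mathbb R^r\) into the integer translates of the simplices
\[
0\leq x_{\pi(1)}\leq\cdots\leq x_{\pi(r)}\leq1,
\qquad \pi\in\mathfrak S_r.
\]
This is a periodic unimodular triangulation, invariant under \(\mathfrak S_r\).
We call \emph{chambers} the closed maximal cones cut out by the hyperplanes \(x_p=0\) and \(x_p=x_q\).
Each chamber is a union of simplices.
\end{exa}

Let \(W=\prod_i\mathfrak S_{r_i}\subset\mathfrak S_r\) be the group permuting the coordinates within consecutive blocks of sizes \(r_i\).
A vector is \emph{dominant} if its coordinates are nonincreasing in each block.
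We write \(W_\lambda\) for the stabilizer of \(\lambda\).

\begin{lem}\label{lem:weight}
For the alcove triangulation, if \(C\) consists of dominant vectors, then \(\omega_C(\lambda)\leq1/|W_\lambda|\) for every \(\lambda\in\mathbb Z^r\).
\end{lem}

\begin{proof}
The function \(\beta_\lambda\) is \(W_\lambda\)-invariant, and the sets \(wC\), for \(w\in W_\lambda\), have disjoint interiors.
Thus \(|W_\lambda|\,\omega_C(\lambda)\leq\int\beta_\lambda=1\).
\end{proof}

\subsection{Definition}

We fix the following data:
\begin{itemize}
\item a periodic unimodular triangulation \(\mathcal T\) of \(M_{\mathbb R}\);
\item a finite rational fan \(\Sigma\), whose maximal cones have dimension \(r\) and are unions of simplices of \(\mathcal T\);
\item a norm \(|\cdot|\) on \(M_{\mathbb R}\) which is linear on each cone of \(\Sigma\);
\item a polynomial ring \(S\) in \(s\geq1\) variables.
\end{itemize}
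Let \(C\) be the support of \(\Sigma\), and set \(\Lambda=C\cap M\).
We order \(M\) by declaring that \(\mu\prec\lambda\) if \(|\mu|<|\lambda|\), or if \(|\mu|=|\lambda|\) and \(\mu\) is lexicographically smaller than \(\lambda\).
Every element has finitely many predecessors.

We also fix subalgebras \(S_\lambda\subset S\), for \(\lambda\in\Lambda\), over which \(S\) is finite.
We require that \(S_\lambda\) only depends on the smallest cone of \(\Sigma\) containing \(\lambda\), that \(S_\lambda=S\) if this cone is maximal, and that \(S_\lambda\subset S_{\lambda+\mu}\) if \(\lambda\) and \(\mu\) lie in a common cone.
We denote by \(n_\lambda\) the degree of \(S\) over \(S_\lambda\).

\begin{defn}\label{def:alcoved}
A finitely generated \(\kk\)-algebra \(R\) of dimension \(r+s\) is \emph{alcoved}, with respect to these data, if there are injective linear maps \(m_\lambda\colon S_\lambda\to R\) such that \(R=\bigoplus_{\lambda\in\Lambda}m_\lambda(S_\lambda)\) and:
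\begin{enumerate}
\item for all \(\lambda,\mu\in\Lambda\), a product \(m_\lambda(f)m_\mu(g)\) only has components of index \(\nu\preceq\lambda+\mu\);
\item if \(\lambda\) and \(\mu\) lie in a common cone of \(\Sigma\), its component of index \(\lambda+\mu\) is \(m_{\lambda+\mu}(fg)\).
\end{enumerate}
\end{defn}

\begin{rem}\label{rem:variables}
If \(R\) is alcoved, then so is \(R[t]\), with \(S\) and \(S_\lambda\) replaced by \(S[t]\) and \(S_\lambda[t]\).
\end{rem}

\subsection{Leading coefficients}

Let \(R\) be alcoved.
For a linear subspace \(V\subset R\) and \(\lambda\in\Lambda\), set
\[
V_\lambda=\Bigl\{f\in S_\lambda\ \Bigm|\ m_\lambda(f)\in V+\bigoplus_{\mu\prec\lambda}m_\mu(S_\mu)\Bigr\}.
\]
The spaces \(S_\lambda/V_\lambda\) are the successive quotients of an exhaustive increasing filtration of \(R/V\), so
\begin{equation}\label{eq:colength}
\dim R/V=\sum_{\lambda\in\Lambda}\dim S_\lambda/V_\lambda.
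\end{equation}

\begin{lem}\label{lem:leading}
If \(\lambda\) and \(\mu\) lie in a common cone of \(\Sigma\), then \(V_\lambda V'_\mu\subset(VV')_{\lambda+\mu}\) for all subspaces \(V,V'\subset R\).
\end{lem}

\begin{proof}
By Definition~\ref{def:alcoved}, it suffices to check that \(\lambda'\preceq\lambda\) and \(\mu'\preceq\mu\) imply \(\lambda'+\mu'\preceq\lambda+\mu\), with equality only if \(\lambda'=\lambda\) and \(\mu'=\mu\).
We have
\[
|\lambda'+\mu'|\leq|\lambda'|+|\mu'|\leq|\lambda|+|\mu|=|\lambda+\mu|.
\]
If equality holds throughout, then \(|\lambda'|=|\lambda|\) and \(|\mu'|=|\mu|\).
The comparison is then lexicographic, and the lexicographic order is compatible with addition.
\end{proof}

\section{The Lech--Mumford constant of an alcoved algebra}\label{sec:estimate}

\begin{thm}\label{thm:estimate}
If \(R\) is an alcoved algebra, then
\[
c(R)\leq\sup_{\lambda\in\Lambda}\ \omega_C(\lambda)\,n_\lambda\,c(S_\lambda).
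\]
\end{thm}

The proof occupies this section.
Fix an ideal \(I\subset R\) of finite colength.
By~\eqref{eq:colength}, each subspace \(I_\lambda\) has finite codimension in \(S_\lambda\), and \(I_\lambda=S_\lambda\) for all but finitely many \(\lambda\).
Let \(J_\lambda=I_\lambda S\) be the ideal of \(S\) that it generates.
This ideal has finite colength, since \(S\) is finite over \(S_\lambda\).
We introduce the function
\[
h=\sum_{\lambda\in\Lambda}\vol(J_\lambda)\,\beta_\lambda,
\]
which is continuous, nonnegative and compactly supported.
We will show that \(\vol(I)\leq\int_Ch\) by estimating the numbers
\[
\ell_k(\nu)=\dim S_\nu/(I^k)_\nu,
\qquad k\geq1,\ \nu\in\Lambda,
\]
whose sum over \(\nu\) is \(\ell(R/I^k)\).
The constants below depend on \(I\), but not on \(k\) or \(\nu\).

\begin{lem}\label{lem:rough}
There is a constant \(A_1\) such that \(\ell_k(\nu)\leq A_1k^s\) for all \(\nu\), and \(\ell_k(\nu)=0\) if \(|\nu|>A_1k\).
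\end{lem}

\begin{proof}
The origin lies in every cone.
Lemma~\ref{lem:leading} thus shows that \(I_0\) is an ideal of \(S_0\), and that \((I^k)_\nu\supset I_0^kS_\nu\).
Only finitely many rings \(S_\nu\) occur, and they are finite modules over the \(s\)-dimensional ring \(S_0\).
This proves the first assertion.

For each maximal cone \(\sigma\), choose a finite set \(B_\sigma\) of nonzero generators of the monoid \(\sigma\cap M\).
Choose \(N\geq1\) such that \(I_{Nb}=S_{Nb}\) for all these generators \(b\).
Then \(1\in(I^k)_{kNb}\), by Lemma~\ref{lem:leading}.

Let \(\nu\in\sigma\cap M\), and write \(\nu=\sum_{b\in B_\sigma}c_bb\) with integers \(c_b\geq0\).
If \(|\nu|>kN\sum_{b\in B_\sigma}|b|\), then \(c_b>kN\) for some \(b\).
The point \(\nu'=\nu-kNb\) is a positive combination of the same generators as \(\nu\), so the two points have the same smallest face in \(\sigma\).
Hence \(S_{\nu'}=S_\nu\), and
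\[
(I^k)_\nu\supset(I^k)_{kNb}\,S_{\nu'}\supset S_\nu.
\qedhere
\]
\end{proof}

For each maximal cone \(\sigma\), fix a lattice point \(\mu_\sigma\) in its interior.

\begin{lem}\label{lem:fine}
There is a constant \(A_2\) such that, for every maximal cone \(\sigma\) and every \(\nu\in\sigma\cap M\),
\[
\ell_k(\mu_\sigma+\nu)\leq k^sh(\nu/k)+A_2k^{s-1}.
\]
\end{lem}

\begin{proof}
The point \(\nu/k\) lies in a maximal simplex of \(\mathcal T\) contained in \(\sigma\).
Let \(\lambda_0,\ldots,\lambda_r\) be its vertices, and put \(k_i=k\beta_{\lambda_i}(\nu/k)\).
Then
\[
k_i\geq0,\qquad \sum_ik_i=k,\qquad \sum_ik_i\lambda_i=\nu.
\]
The \(k_i\) are integers, because the vectors \((1,\lambda_i)\) form a basis of \(\mathbb Z\oplus M\).

Both \(\mu_\sigma\) and \(\mu_\sigma+\nu\) are interior to \(\sigma\), so \(S_{\mu_\sigma}=S_{\mu_\sigma+\nu}=S\).
Applying Lemma~\ref{lem:leading} repeatedly inside \(\sigma\) gives
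\[
(I^k)_{\mu_\sigma+\nu}
\supset S_{\mu_\sigma}\prod_iI_{\lambda_i}^{k_i}
=\prod_iJ_{\lambda_i}^{k_i}.
\]
The estimate now follows from Lemma~\ref{lem:products}.
The constant is uniform, since there are only finitely many distinct ideals \(J_\lambda\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:estimate}]
By Lemma~\ref{lem:rough}, only the \(O(k^r)\) lattice points of norm at most \(A_1k\) contribute to \(\ell(R/I^k)\).
Consider those in a maximal cone \(\sigma\).
The points outside \(\mu_\sigma+\sigma\) lie within bounded distance of the hyperplane spanned by a facet of \(\sigma\).
There are \(O(k^{r-1})\) of them, and they contribute \(O(k^{r+s-1})\) by Lemma~\ref{lem:rough}.
We apply Lemma~\ref{lem:fine} to the other points, and obtain
\[
\ell(R/I^k)\leq k^s\sum_\sigma\sum_{\nu\in\sigma\cap M}h(\nu/k)+O(k^{r+s-1}).
\]
Dividing by \(k^{r+s}\) and passing to the limit in the Riemann sums yields
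\begin{equation}\label{eq:integral}
\vol(I)\leq\int_Ch=\sum_{\lambda\in\Lambda}\omega_C(\lambda)\vol(J_\lambda).
\end{equation}

It remains to compare each term with a colength.
The ideal \(I_\lambda S_\lambda\) of \(S_\lambda\) contains \(I_\lambda\) and generates \(J_\lambda\).
By~\eqref{eq:extension},
\[
\vol(J_\lambda)=n_\lambda\vol(I_\lambda S_\lambda)
\leq n_\lambda\,c(S_\lambda)\dim S_\lambda/I_\lambda.
\]
We substitute this in~\eqref{eq:integral} and conclude by~\eqref{eq:colength}.
\end{proof}

We will use the theorem through the following two special cases.

\begin{cor}\label{cor:criterion}
An alcoved algebra \(R\) satisfies \(c(R)\leq1\) in each of the following cases:
\begin{enumerate}
\item \(S_\lambda=S\) for every \(\lambda\);
\item \(\mathcal T\) is the alcove triangulation, \(C\) consists of dominant vectors for a group \(W=\prod_i\mathfrak S_{r_i}\) acting faithfully on \(S\), and for every \(\lambda\) we have \(S_\lambda=S^{W_\lambda}\) and \(c(S_\lambda)\leq1\).
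\end{enumerate}
\end{cor}

\begin{proof}
In the first case \(n_\lambda=c(S_\lambda)=1\) and \(\omega_C(\lambda)\leq1\).
In the second, \(n_\lambda=|W_\lambda|\) and Lemma~\ref{lem:weight} applies.
\end{proof}

\section{Coulomb branches}\label{sec:Coulomb}

\subsection{Quiver gauge theories}

In this subsection \(\kk=\mathbb C\).
Consider a finite quiver, in which loops and multiple edges are allowed, and attach finite-dimensional vector spaces \(V_i\) and \(U_i\) to each vertex \(i\).
The associated gauge theory is the pair
\[
G=\prod_i\mathrm{GL}(V_i),
\qquad
\mathbf N=\bigoplus_{i\to j}\operatorname{Hom}(V_i,V_j)\oplus\bigoplus_i\operatorname{Hom}(U_i,V_i).
\]
Let \(r=\sum_i\dim V_i\geq1\).
The coweight lattice of \(G\) is \(\mathbb Z^r\), and its Weyl group is \(W=\prod_i\mathfrak S_{\dim V_i}\).
Let \(S=\mathbb C[\mathfrak t]\) be the ring of polynomial functions on the diagonal Cartan subalgebra.
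Every nonzero weight of \(\mathbf N\) is of the form \(x_p\) or \(x_p-x_q\).

The \emph{Coulomb branch} is the spectrum of a convolution algebra \(\mathcal A\), constructed in~\cite{BFN}.
We only need the following description, which is obtained by splitting the filtration of \(\mathcal A\) by dominant coweights.
We write \(\nu<\lambda\) if \(\lambda-\nu\) is a nonzero sum of positive coroots.

\begin{thm}[{\cite[\S\S4--6, in particular Proposition~6.2]{BFN}}]\label{thm:BFN}
The algebra \(\mathcal A\) is a finitely generated domain of dimension \(2r\).
There are injective linear maps \(m_\lambda\colon S^{W_\lambda}\to\mathcal A\), indexed by the dominant coweights, such that \(\mathcal A=\bigoplus_\lambda m_\lambda(S^{W_\lambda})\) and
\[
m_\lambda(f)\,m_\mu(g)\in m_{\lambda+\mu}(a_{\lambda,\mu}fg)+\bigoplus_{\nu<\lambda+\mu}m_\nu(S^{W_\nu}).
\]
Here \(a_{\lambda,\mu}\) is a product of powers of the weights \(\xi\) of \(\mathbf N\) for which \(\xi(\lambda)\xi(\mu)<0\).
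In particular, \(a_{\lambda,\mu}=1\) if there is no such weight.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main_Coulomb}]
We use the alcove triangulation and the norm \(|\lambda|=\sum_p|\lambda_p|\).
Let \(\Sigma\) consist of the chambers of Example~\ref{exa:alcove} contained in the dominant cone, together with their faces.
The norm is linear on each chamber.
The stabilizer \(W_\lambda\) only depends on the smallest cone containing \(\lambda\), and it is trivial in the interior of a chamber.
For dominant \(\lambda\) and \(\mu\), we have \(W_{\lambda+\mu}=W_\lambda\cap W_\mu\).
The rings \(S_\lambda=S^{W_\lambda}\) therefore satisfy the requirements of Section~\ref{sec:alcoved}.

Let \(\nu<\lambda\) be dominant coweights.
Then \(\nu\) lies in the convex hull of \(W\lambda\), so \(|\nu|\leq|\lambda|\).
Moreover, the first nonzero coordinate of \(\lambda-\nu\) is positive.
Thus \(\nu\prec\lambda\), and Theorem~\ref{thm:BFN} gives the first condition of Definition~\ref{def:alcoved}.
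No weight of \(\mathbf N\) changes sign on a chamber, so \(a_{\lambda,\mu}=1\) when \(\lambda\) and \(\mu\) lie in a common cone.
This gives the second condition.

Hence \(\mathcal A\) is alcoved.
Each \(S^{W_\lambda}\) is a polynomial ring, generated by elementary symmetric functions.
Corollary~\ref{cor:criterion}(2) gives \(c(\mathcal A)\leq1\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main_Gr}]
Let \(\mu\leq\lambda\) be dominant coweights of a simply laced simple group.
Near a point of the orbit \(\mathrm{Gr}^\mu\), the variety \(\overline{\mathrm{Gr}}{}^\lambda\) is isomorphic to an open subset of the product of an affine space and the transversal slice \(\overline{\mathcal W}{}^\lambda_\mu\).
For \(\mu=\lambda\) the slice is a point and there is nothing to prove.
Otherwise, it is the Coulomb branch of a quiver gauge theory by~\cite[Theorem~3.10]{BFN2}.
By Remark~\ref{rem:variables}, the preceding proof also gives \(c(\mathcal A[t_1,\ldots,t_a])\leq1\) for every \(a\), which proves (1).
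The varieties in (2) are isomorphic to transversal slices in affine Grassmannians of type \(A\), by~\cite{MV}.
\end{proof}

\subsection{Hypertoric varieties}

Let \(M\) be a lattice of rank \(r\geq1\), and let \(\xi_1,\ldots,\xi_N\in M^*\) be nonzero linear forms spanning \(M^*_{\mathbb R}\).
We regard them as elements of \(S=\operatorname{Sym}(M^*\otimes\kk)\).
The coordinate ring of the associated affine hypertoric variety is \(R=\bigoplus_{\lambda\in M}Sz^\lambda\), with the \(S\)-bilinear product
\[
z^\lambda z^\mu=z^{\lambda+\mu}\prod_{i=1}^N\xi_i^{\,(|\xi_i(\lambda)|+|\xi_i(\mu)|-|\xi_i(\lambda+\mu)|)/2},
\]
see~\cite[\S4]{BFN}.
It is a finitely generated domain of dimension \(2r\).
The variety is \emph{unimodular} if any \(r\) linearly independent forms among the \(\xi_i\) are a basis of \(M^*\).

The next lemma is a known property of pulling triangulations, see~\cite[\S2]{HPPS}.
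We include the argument.

\begin{lem}\label{lem:dicing}
In the unimodular case, the subdivision of \(M_{\mathbb R}\) by the hyperplanes \(\xi_i\in\mathbb Z\) is refined by a periodic unimodular triangulation.
\end{lem}

\begin{proof}
The cells are polytopes, and their vertices lie in \(M\) by unimodularity.
We triangulate them by induction on the dimension.
For a cell \(Q\) of positive dimension, let \(v\) be its lexicographically smallest vertex.
Take the cones with apex \(v\) over the simplices of the facets of \(Q\) that do not contain \(v\).
This construction is compatible with faces and invariant under \(M\).

If \(Q'\) is such a facet, some \(\xi_i\) is constant on \(Q'\) but not on \(Q\).
Since \(\xi_i\) varies by at most \(1\) on \(Q\), its values at \(v\) and on \(Q'\) differ by exactly \(1\).
Adding \(v\) to an affine basis of the lattice points in the affine span of \(Q'\) thus gives such a basis for \(Q\).
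By induction, all simplices are unimodular.
\end{proof}

\begin{prop}\label{prop:hypertoric}
The coordinate ring of a unimodular affine hypertoric variety satisfies \(c(R)\leq1\).
\end{prop}

\begin{proof}
Use the triangulation of Lemma~\ref{lem:dicing}, the complete fan cut out by the hyperplanes \(\xi_i=0\), and the norm \(\sum_i|\xi_i|\).
Set \(S_\lambda=S\) and \(m_\lambda(f)=fz^\lambda\).
The ring is \(M\)-graded, and \(z^\lambda z^\mu=z^{\lambda+\mu}\) when \(\lambda\) and \(\mu\) lie in a common cone.
It is therefore alcoved, and Corollary~\ref{cor:criterion}(1) applies.
\end{proof}

\subsection{Symmetric products}

Here the rings \(S_\lambda\) are themselves singular, and we argue by induction.

\begin{prop}\label{prop:symmetric}
Let \(W=\prod_i\mathfrak S_{r_i}\subset\mathfrak S_r\) act on \((\mathbb A^n)^r\) by permuting the factors, where \(n,r\geq1\).
Then the ring \(R=\kk[(\mathbb A^n)^r]^W\) satisfies \(c(R)\leq1\).
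\end{prop}

\begin{proof}
We argue by induction on \(n\), for all \(W\) at once.
For \(n=1\), the ring \(R\) is a polynomial ring.

Let \(n\geq2\).
Write \(\kk[(\mathbb A^n)^r]=S[x_1,\ldots,x_r]\), where \(x_p\) is the first coordinate of the \(p\)-th point and \(S=\kk[(\mathbb A^{n-1})^r]\).
The group \(W\) acts faithfully on \(S\).
Let \(C\) be the cone of dominant vectors with nonnegative coordinates, subdivided into chambers, and let \(|\lambda|=\sum_p|\lambda_p|\).
For \(\lambda\in C\cap\mathbb Z^r\) and \(f\in S^{W_\lambda}\), set
\[
m_\lambda(f)=\sum_{w\in W/W_\lambda}w(fx^\lambda).
\]
An invariant is determined by its coefficients at the dominant exponents, so \(R=\bigoplus_\lambda m_\lambda(S^{W_\lambda})\).

The exponents occurring in \(m_\lambda(f)m_\mu(g)\) are of the form \(w\lambda+w'\mu\), and they all have norm \(|\lambda+\mu|\).
A dominant vector is lexicographically largest in its orbit.
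Thus \(w\lambda+w'\mu\preceq\lambda+\mu\), with equality only if \(w\lambda=\lambda\) and \(w'\mu=\mu\).
In particular, the coefficient of \(x^{\lambda+\mu}\) is \(fg\).
Hence \(R\) is alcoved.

Each \(W_\lambda\) is again a product of symmetric groups acting on consecutive blocks, so \(c(S^{W_\lambda})\leq1\) by induction.
We conclude by Corollary~\ref{cor:criterion}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_sym}]
The hypertoric case is Proposition~\ref{prop:hypertoric}.
Let \(Y\) be a smooth variety of dimension \(n\), and let \(\sum_ir_iy_i\) be a point of its \(r\)-th symmetric product, with the \(y_i\) distinct.
The completed local ring at this point is that of \((\mathbb A^n)^r/\prod_i\mathfrak S_{r_i}\) at the origin.
It is Lech-stable by Proposition~\ref{prop:symmetric}.
\end{proof}

\section{Determinantal rings and Schubert varieties}\label{sec:det}

\subsection{Straightening laws}

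We recall a definition from~\cite{DEP,BV}.
Let \(R\) be a positively graded \(\kk\)-algebra, generated by homogeneous elements \(X_a\) of positive degree indexed by a finite poset \(\Pi\).
A monomial is \emph{standard} if its factors are indexed by a chain.
The algebra is an \emph{algebra with straightening law} on \(\Pi\) if the standard monomials form a basis and, for incomparable \(a\) and \(b\), every standard monomial in the expansion of \(X_aX_b\) has a factor \(X_e\) with \(e<a\) and \(e<b\).

\begin{prop}\label{prop:ASL}
Let \(\mathcal L\) be a finite distributive lattice with at least two elements.
Let \(\Pi\) be either \(\mathcal L\), or \(\mathcal L\) with one of its two extreme elements removed.
If \(R\) is an algebra with straightening law on \(\Pi\), then \(c(R[t_1,\ldots,t_a])\leq1\) for every \(a\geq0\).
\end{prop}

\begin{proof}
Consider the graded reverse lexicographic order attached to a linear extension of \(\Pi\).
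The leading term of the relation expanding \(X_aX_b\) is \(X_aX_b\).
Since the standard monomials are linearly independent, these products generate the initial ideal of the ideal of relations.
By Lemma~\ref{lem:degeneration}, we may therefore assume that \(X_aX_b=0\) whenever \(a\) and \(b\) are incomparable.

The extreme elements of \(\mathcal L\) which belong to \(\Pi\) now give free variables.
Together with the \(t_i\), they generate a polynomial ring \(S\) in at least one variable.
Our algebra is \(S\otimes D\), where \(D\) has a basis of standard monomials in the other elements of \(\mathcal L\).

By Birkhoff's theorem, \(\mathcal L\) is the lattice of lower sets of a nonempty finite poset \(P\).
Put
\[
M=\mathbb Z^P/\mathbb Z(1,\ldots,1),
\qquad
C=\{x\in M_{\mathbb R}\mid x_p\geq x_q\text{ whenever }p\leq q\}.
\]
Setting one coordinate equal to zero identifies \(M\) with \(\mathbb Z^{|P|-1}\).
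The alcove triangulation is then cut out by the hyperplanes \(x_p-x_q\in\mathbb Z\), for \(p,q\in P\).
Its chambers correspond to the total orderings of the coordinates.
The cone \(C\) is a union of chambers, and the norm \(|x|=\max_px_p-\min_px_p\) is linear on each of them.

For \(\lambda\in C\cap M\), set
\[
X^\lambda=\prod_{\min\lambda<j\leq\max\lambda}X_{\{p\,\mid\,\lambda_p\geq j\}},
\]
where \(j\) runs over the integers.
This is a bijection from \(C\cap M\) onto the standard monomials of \(D\).
Its inverse sends a monomial to the sum of the indicator functions of the lower sets indexing its factors.
It follows that \(X^\lambda X^\mu\) is either \(X^{\lambda+\mu}\) or \(0\).
If \(\lambda\) and \(\mu\) lie in a common chamber, their level sets form a chain, and the product is \(X^{\lambda+\mu}\).
Finally, \(\dim D=|P|-1\), the number of elements of a maximal chain of proper nonempty lower sets.

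Thus \(S\otimes D\) is alcoved, with \(S_\lambda=S\) and \(m_\lambda(f)=fX^\lambda\).
Corollary~\ref{cor:criterion}(1) gives the result.
\end{proof}

\subsection{Proof of Theorem~\ref{main_det}}

We use three classical straightening laws.
\begin{itemize}
\item The coordinate ring of the matrices of rank at most \(p\) is an algebra with straightening law on the poset of minors of sizes \(1,\ldots,p\), see~\cite[\S\S4--5]{BV}.
\item The coordinate ring of the alternating matrices of rank at most \(2p\) is an algebra with straightening law on the poset of Pfaffians of sizes \(2,4,\ldots,2p\), see~\cite{DEP}.
\item In a minuscule flag variety, the Bruhat order is a distributive lattice~\cite{Proctor}.
For \(v\leq w\), the homogeneous coordinate ring \(R_{v,w}\) of the Richardson variety \(X_w\cap X^v\) is an algebra with straightening law on the interval \([v,w]\), generated by the extremal weight vectors \(p_u\), see~\cite{Seshadri,LL}.
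\end{itemize}

In the first two cases, adjoining the empty minor or Pfaffian as a largest element turns the poset into a distributive lattice.
It is an interval in the Bruhat order of a Grassmannian or of a spinor variety, respectively.
Proposition~\ref{prop:ASL} thus proves (1) and (2).
Applied to \(R_{v,w}\) with \(v\) minimal, it proves the assertion in (3) about affine cones.

It remains to consider the Schubert variety \(X_w\) itself.
Each of its points is conjugate, under the Borel subgroup, to a torus fixed point \(e_v\) with \(v\leq w\).
If \(v=w\), this point is smooth.
Suppose that \(v<w\).
By the product decomposition of~\cite[Lemma~A4]{KL}, a neighborhood of \(e_v\) in \(X_w\) is the product of an affine space with the intersection of \(X_w\) and the opposite Schubert cell of \(v\).
This intersection is the open subset \(\{p_v\neq0\}\) of \(X_w\cap X^v\).
The neighborhood therefore has coordinate ring
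\[
\bigl(R_{v,w}/(p_v-1)\bigr)[t_1,\ldots,t_a].
\]
Since \(p_v\) is a nonzerodivisor of degree one, passing to forms of highest degree replaces \(R_{v,w}/(p_v-1)\) by \(R_{v,w}/(p_v)\).
The latter is an algebra with straightening law on \([v,w]\setminus\{v\}\).
Lemma~\ref{lem:degeneration} and Proposition~\ref{prop:ASL} complete the proof.
\qed

\section{Examples}\label{sec:examples}

\begin{exa}[A Lech-stable singularity of multiplicity \(d!\)]\label{exa:sharp}
Let \(d\geq2\) and \(M=\mathbb Z^d/\mathbb Z(1,\ldots,1)\), with the triangulation and the norm used in the proof of Proposition~\ref{prop:ASL}.
The convex function \(\varphi(x)=\sum_{p<q}|x_p-x_q|\) is linear on each of the \(d!\) chambers.
Let \(R\) be the normal toric algebra of the monoid
\[
\{(\lambda,a)\in M\times\mathbb Z\mid a\geq\varphi(\lambda)\}.
\]
It has dimension \(d\), and it is alcoved with \(S_\lambda=S=\kk[t]\) and \(m_\lambda(f)=ft^{\varphi(\lambda)}z^\lambda\).
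Hence \(c(R)\leq1\).

Let \(\mathfrak m\) be its monomial maximal ideal.
If \(x_{(1)}\geq\cdots\geq x_{(d)}\) are the ordered coordinates of \(x\), then
\[
\varphi(x)-|x|=\sum_{i=1}^d(d+1-2i)x_{(i)}-x_{(1)}+x_{(d)}.
\]
The coefficients of the \(x_{(i)}\) are nonincreasing, so this function is convex.
The set
\[
\Gamma=\bigl\{(x,a)\ \big|\ a\geq\max\bigl(\varphi(x),\,\varphi(x)+1-|x|\bigr)\bigr\}
\]
is therefore convex.
It contains the exponents of all monomials of \(\mathfrak m\), so \(k\Gamma\) contains those of \(\mathfrak m^k\).
Its complement in the cone \(\{a\geq\varphi(x)\}\) consists of one simplex of volume \(1/d!\) over each chamber.
Thus \(\vol(\mathfrak m)\geq1\), and equality holds since \(c(R)\leq1\).
The ring \(R_{\mathfrak m}\) is Lech-stable of multiplicity exactly \(d!\).
\end{exa}

\begin{exa}[Unstable symplectic singularities]\label{exa:fail}
Let \(n\geq2\), and let the group of \(n\)-th roots of unity act on \(\mathbb C[x_1,x_2,y_1,y_2]\) with weights \((1,1,-1,-1)\).
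The invariant ring \(R\) defines a symplectic singularity of dimension four, which is hypertoric but not unimodular.
Its maximal ideal \(\mathfrak m\) is generated by the monomials of bidegrees \((n,0)\), \((1,1)\) and \((0,n)\) in \((x,y)\).
Let \(T\) be the triangle with vertices \((0,0)\), \((n,0)\) and \((1,1)\).
The exponents of invariants form a sublattice of index \(n\), so
\[
\vol(\mathfrak m)=\frac2n\int_Tuv\,du\,dv=\frac{n+2}{12}.
\]
Thus \(e(\mathfrak m)=2(n+2)\), and \(R_{\mathfrak m}\) is not Lech-stable for \(n\geq11\).
For \(n\geq59\), its multiplicity exceeds \(5!\), so it is not semistable.
The unimodularity assumption in Theorem~\ref{main_sym} therefore cannot be removed.
\end{exa}

\begin{rem}
Our arguments do not cover symmetric determinantal varieties, or affine Grassmannians which are not simply laced.
We also do not know whether every singularity admitting a symplectic resolution is Lech-stable.
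\end{rem}

\end{document}
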